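\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Int}{\mathit{Int}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\uh}{\mathord{\upharpoonright}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\subjclass{03C57}
\keywords{computable structures, bi-embeddability, degree of categoricity, superatomic Boolean algebra, scattered linear order}
\title{Bi-embeddable categoricity without $\alpha$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazhenov, Rossegger, and Zubkov proved that for a computable ordinal $\alpha\geq 1$, the Boolean algebra $\Int(\omega^\alpha\cdot m)$ has degree of bi-embeddable categoricity $\mathbf 0^{(2\alpha-1)}$ if $\alpha$ is finite, and $\mathbf 0^{(2\alpha)}$ otherwise. Their proof uses Ash's metatheorem. We give an elementary proof, in which the coding is done by one recursively defined sum of well-orders. We also give short proofs of their upper and lower bounds for linear orders of finite rank $n$, and obtain the exact degree $\mathbf 0^{(2n-1)}$.
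\end{abstract}

\maketitle

\section{Introduction}

Two computable presentations of one structure may be very hard to match with each other. Ash~\cite{Ash86,Ash87} determined how many Turing jumps this takes for well-orders and for superatomic Boolean algebras, and his lower bounds were among the first applications of the method of $\alpha$-systems. The same question can be asked about embeddings. Structures $\A$ and $\B$ are \emph{bi-embeddable}, written $\A\approx\B$, if $\A\emb\B$ and $\B\emb\A$. The following notions were studied in~\cite{BFRS}.

\begin{definition}
A countable structure $\A$ is \emph{relatively $\Delta^0_\gamma$ b.e.\ categorical} if for every $\B\approx\A$ there are embeddings in both directions which are $\Delta^0_\gamma$ relative to $\A\oplus\B$. For computable $\A$, the \emph{degree of b.e.\ categoricity} is the least degree, if there is one, which computes embeddings between any two computable structures bi-embeddable with $\A$.
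\end{definition}

Bazhenov, Rossegger, and Zubkov~\cite{BRZ} found this degree for all computable superatomic Boolean algebras. For the lower bound they use $\alpha$-systems to prove a version of the pairs of structures theorem~\cite{AK90} for limitwise monotonic functions. They apply it to ordinals, using Ash's calculation of the back-and-forth relations and the existence of $\alpha$-friendly presentations, with separate arguments for successor and limit ranks. They also give upper and lower bounds for linear orders of finite rank.

In this article we reprove these results without that machinery. The main one is Theorem~\ref{thm:BA}, on Boolean algebras. Its lower bound rests on a recursion of the form
\[
 W(\Gamma,\delta)=\sum_{n\in\omega}W(\Gamma_n,\delta[n]),
\]
where $\Gamma$ is a finite set of hyperarithmetic statements. The sum has type $\omega^\delta$ if they are all true, and type less than $\omega^\beta$ if one of them is a false $\Pi^0_{2\beta}$ statement. This one-sided estimate is easy to verify. It is enough for our purpose, because an embedding only gives us upper bounds on sizes. Apart from basic computability theory and ordinal arithmetic, the only result we quote is the classical classification of countable superatomic Boolean algebras. For linear orders (Theorem~\ref{thm:LO}) we need neither Jullien's theorem nor signed trees, and we strengthen the lower bound of~\cite{BRZ} to a coding of $\mathbf 0^{(2n-1)}$.

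Several of the ideas are borrowed. The plan of making every embedding compute a dominating function is that of~\cite{BRZ}; for isomorphisms see~\cite{CDHM}. That such functions compute iterated jumps goes back to Jockusch and McLaughlin~\cite{JM}, and was developed by Groszek and Slaman under the name of moduli. Direct codings of hyperarithmetic facts into ordinal ranks were given by Chen~\cite{Chen}, Lempp~\cite{Lempp}, and Greenberg and Montalb\'an~\cite{GM}. Closest to ours is Westrick's construction of trees of prescribed limsup rank~\cite{Wes}. The device of carrying a finite list of statements and chaining their unique witnesses (Lemma~\ref{lem:step}) is taken from there. We run the recursion on the separate parameter $\delta$, so that the list only grows and the verification is one short induction.

Section~\ref{sec:jumps} contains two lemmas on the jump. Sections~\ref{sec:lin} and~\ref{sec:ba} treat linear orders and Boolean algebras, and are independent of each other. Non-superatomic algebras are handled in~\cite{BRZ} by a separate short argument with the Harrison order, which we do not repeat.

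\section{Iterated jumps}\label{sec:jumps}

The domain of a computable structure may be any computable subset of $\omega$. We use a computable bijective pairing function with $\langle x,y\rangle\geq x$.

Fix a computable ordinal $\alpha\geq1$, and identify the ordinals up to $2\alpha$ with their notations below a fixed notation. Recall that $2(\beta+1)=2\beta+2$, and that $2\lambda=\lambda$ for limit $\lambda$. Put
\[
 H_1=\emptyset,\qquad H_{\gamma+1}=H_\gamma',\qquad H_\lambda=\bigoplus_{1\leq\gamma<\lambda}H_\gamma .
\]
As in~\cite{AK00}, a set is $\Sigma^0_\gamma$ if it is c.e.\ in $H_\gamma$, and $\Delta^0_\gamma$ if it is computable in $H_\gamma$. The degree $\mathbf 0^{\langle\gamma\rangle}$ of $H_\gamma$ is $\mathbf 0^{(\gamma-1)}$ for finite $\gamma$, and $\mathbf 0^{(\gamma)}$ for infinite $\gamma$. For $\gamma\leq\delta$, the set $H_\gamma$ is uniformly computable from $H_\delta$.

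For $0<\beta<\alpha$, a \emph{statement of level $\beta$} is a $\Pi^0_{2\beta}$ assertion ``$e\notin H_{2\beta}'$'', given by the pair $(\beta,e)$. A \emph{statement of level $0$} is a truth value, given explicitly.

\begin{lemma}\label{lem:unique}
From $\beta<\alpha$ and an index of a $\Sigma^0_{2\beta+1}$ set $S$, we can compute statements $\theta(x,y)$ of level $\beta$ such that $\theta(x,y)$ holds for exactly one $y$ if $x\in S$, and for no $y$ if $x\notin S$.
\end{lemma}
\begin{proof}
If $\beta=0$, let $\theta(x,y)$ say that $x$ enters $S$ at stage $y$ exactly. If $\beta>0$, write $x\in S$ as $\exists u\,\forall v\,R(x,u,v)$ with $R$ computable in $H_{2\beta}$. Let $\theta(x,\langle u,w\rangle)$ say that $\forall v\,R(x,u,v)$, and that $w$ is the least number with $(\forall u'<u)(\exists v<w)\,\neg R(x,u',v)$.
\end{proof}

Number the pairs $(\gamma,e)$ with $1\leq\gamma<2\alpha$ effectively. If $p$ is the number of $(\gamma,e)$, let $t(p)$ be the number of steps in which $\Phi_e^{H_\gamma}(e)$ halts; it is undefined if the computation diverges. Let $\beta_p<\alpha$ be such that $\gamma\in\{2\beta_p,2\beta_p+1\}$. Then $H_{2\beta_p+1}$ decides whether $t(p)=s$, uniformly in $p$ and $s$.

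\begin{lemma}\label{lem:modulus}
If $g$ is total and $g(p)\geq t(p)$ for all but finitely many $p\in\operatorname{dom}t$, then $g$ computes $H_{2\alpha}$.
\end{lemma}
\begin{proof}
Change finitely many values of $g$ so that there are no exceptions. To decide whether $e\in H_{\gamma+1}$, run $\Phi_e^{H_\gamma}(e)$ for $g(p)$ steps, where $p$ is the number of $(\gamma,e)$, and answer the oracle queries by recursive calls. A query to $H_\lambda$ is a query to some $H_\gamma$ with $\gamma<\lambda$. By transfinite induction, this procedure halts with the correct answer.
\end{proof}

\section{Linear orders}\label{sec:lin}

\subsection{Preliminaries}

All orders are countable. Let $F^0$ be equality, and let $x\,F^{n+1}y$ mean that the closed interval between $x$ and $y$ meets finitely many $F^n$-classes. These are equivalence relations with convex classes, and $F^n$ is $\Sigma^0_{2n}$ relative to the order for $n\geq 1$. Let $c_n(L)$ be the number of $F^n$-classes of $L$; note that $c_{n+1}(L)=c_n(L/F^1)$. The \emph{rank} of $L$ is the least $n$ for which $c_n(L)$ is finite. Thus for $n\geq1$, two points are $F^n$-equivalent iff the interval between them has rank less than $n$.

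By induction on $n$, an embedding sends $F^n$-inequivalent points to $F^n$-inequivalent points. So $c_n$ and rank are monotone under embeddings. Also $c_n(K+L)\leq c_n(K)+c_n(L)$, so the rank of a finite sum is the largest rank of a summand. If $S\neq\emptyset$ has rank $n$, then $S\cdot\omega$ and $S\cdot\omega^*$ have rank $n+1$: each is a single $F^{n+1}$-class, and points separated by a copy of $S$ are $F^n$-inequivalent.

\begin{theorem}\label{thm:LO}
Let $L$ be a linear order of finite rank $n\geq1$.
\begin{enumerate}
\item[(a)] $L$ is relatively $\Delta^0_{2n}$ b.e.\ categorical.
\item[(b)] There are computable $A\approx B\approx L$ such that every embedding $A\emb B$ computes $\mathbf 0^{(2n-1)}$.
\end{enumerate}
Hence, if $L$ is computable, its degree of b.e.\ categoricity is $\mathbf 0^{(2n-1)}$.
\end{theorem}

Our rank is the $VD^*$-rank used for the upper bound in~\cite{BRZ}. The lower bound there is phrased in terms of Hausdorff rank, but has to be read with the same rank: $\omega+1$ needs two condensations to become a point, and yet is relatively $\Delta^0_2$ b.e.\ categorical.

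We use an easy finite case of Laver's analysis of scattered orders~\cite{Laver}. Let $\mathcal H_0=\{1\}$. Obtain $\mathcal H_{n+1}$ from $\mathcal H_n$ by adding $S\cdot\omega$ and $S\cdot\omega^*$ for each non-empty sum $S$ of distinct members of $\mathcal H_n$. Each $\mathcal H_n$ is a finite set of computable orders. A \emph{right ray} is an order with a least element and no greatest one which embeds into each of its non-empty final segments. A \emph{left ray} is the reverse of a right ray.

\begin{lemma}\label{lem:rays}
An order of rank at most $n$ is a finite sum of points and rays, each bi-embeddable with a member of $\mathcal H_n$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n+1$, it suffices to treat a single $F^{n+1}$-class $C$. Fix $a\in C$. If $C$ has no greatest element, take a cofinal sequence $a<a_0<a_1<\cdots$. By induction, each $[a_i,a_{i+1})$ is a finite sum of orders bi-embeddable with members of $\mathcal H_n$. After dropping finitely many $a_i$, every member which occurs does so infinitely often. Let $S$ be the sum of these members. Then $\{x\in C: x\geq a_0\}$ embeds into $S\cdot\omega$, and $S\cdot\omega$ embeds into each of its non-empty final segments. So it is a right ray. Remove it, and proceed symmetrically to the left of $a$. What remains lies in a closed interval of $C$, so it has rank at most $n$, and the induction hypothesis applies.
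\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:convex}
In an order of rank at most $n$, where $n\geq1$, every convex set is $\Delta^0_{2n}$ relative to the order.
\end{lemma}
\begin{proof}
It suffices to consider a non-empty proper initial segment $I$. Let $r$ be least such that $a\,F^r b$ for some $a\in I$ and $b\notin I$. Then $1\leq r\leq n+1$. The interval $[a,b]$ meets finitely many $F^{r-1}$-classes. Each of them is $\Sigma^0_{2n}$, and lies inside or outside $I$. So $I$ and its complement are both $\Sigma^0_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LO}(a)]
We show by induction on $n\geq1$ that if $f\colon A\emb B$ and $B$ has rank at most $n$, then there is a $\Delta^0_{2n}$ embedding $A\emb B$. Everything is relative to $A\oplus B$.

Cut $A$ into the preimages of the $F^n$-classes of $B$, and cut these into points and rays. For each of the finitely many pieces $P$, let $Q$ be the convex hull of $f(P)$. By Lemma~\ref{lem:convex}, it suffices to find a $\Delta^0_{2n}$ embedding $P\emb Q$. We may assume that $P$ is a right ray. Then $P$ embeds into every non-empty final segment of $Q$. Note that all closed intervals of $Q$ have rank less than $n$.

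Using $H_{2n}$, compute a cofinal sequence $\min P=a_0<a_1<\cdots$ in $P$, and fix $b_0\in Q$. Given $b_i\in Q$, there is $b_{i+1}\in Q$ with $[a_i,a_{i+1})\emb[b_i,b_{i+1})$. The oracle $H_{2n}$ can find such a point together with an embedding. For $n=1$, it can list the intervals, since they are finite. For $n>1$, by induction some $\Phi_e^{H_{2n-2}}$ is an embedding. This property of $(b_{i+1},e)$ is $\Pi^0_2$ relative to $H_{2n-2}$, so we can search for it. The union of these embeddings maps $P$ into $Q$.
\end{proof}

\subsection{Lower bounds}

The next lemma is a weak form of a jump inversion theorem of Watnick~\cite{Wat} and of Ash, Jockusch, and Knight~\cite{AJK}. The weak form has a short proof.

\begin{lemma}\label{lem:invert}
From an $X''$-computable order $K$, we can uniformly obtain an $X$-computable order $M$ such that $M/F^1\cong 1+K+1$ and every $F^1$-class of $M$ embeds into $\omega$. The same holds with $\omega^*$ in place of $\omega$.
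\end{lemma}
\begin{proof}
The second claim follows from the first by reversing orders. Using $X''$, list $K+1$ as a finite or infinite sequence $q_0,q_1,\dots$, with $q_0$ the greatest element. For $j\geq1$, let $q_{f(j)}$ be the least of $q_0,\dots,q_{j-1}$ which lies above $q_j$. By the case $\beta=1$ of Lemma~\ref{lem:unique}, relative to $X$, there is a $\Pi^0_2(X)$ relation $\theta(j,i,y)$ which holds for exactly one $y$ if $f(j)=i$, and for no $y$ otherwise.

A \emph{node} is a sequence $\sigma=((i_1,y_1),\dots,(i_k,y_k))$ with $i_j<j$. It is \emph{true} if $\theta(j,i_j,y_j)$ holds for all $j$. The true nodes form a chain, with one node of length $k$ for each $q_k$. Write ``$\tau$ is true'' as $\forall u\,R(\tau,u)$, with $R$ c.e.\ in $X$. Enumerate, without repetitions, the pairs $(\sigma,s)$ such that $R(\tau,u)$ holds for all $\tau\subseteq\sigma$ and all $u\leq\langle\sigma,s\rangle$. Each true node occurs in infinitely many pairs. For each false $\tau$, only finitely many pairs have $\sigma\supseteq\tau$.

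The points of $M$ are nodes and \emph{fillers}. Start with a filler $z$ followed by the empty node. When $(\sigma,s)$ is enumerated, go through $j=1,\dots,|\sigma|$, and insert $\sigma\uh j$ immediately to the left of $\sigma\uh i_j$ unless it is already present. Then insert a new filler immediately to the left of $\sigma$.

Call $z$ and the true nodes \emph{anchors}. By the choice of $f$, they are ordered as $1+K+1$. No anchor has an immediate predecessor in $M$. So it remains to show that any other point $x$ lies finitely far to the right of an anchor.

Let $a$ be the greatest anchor below $x$ at the moment when $x$ is inserted. Let $T$ be the finite set of nodes then in $(a,x]$; all of them are false. A later point enters $(a,x]$ only by being inserted immediately to the left of a node $\tau\in(a,x]$. This happens for a pair with $\sigma\supseteq\tau$, and the new point is a filler or an extension of $\tau$. Inductively, each such $\tau$ extends a member of $T$. So only finitely many pairs contribute, and $(a,x]$ is finite.
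\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LO}(b)]
By Lemma~\ref{lem:rays}, after reversing $L$ if necessary, $L$ is bi-embeddable with a computable order $B=U+S\cdot\omega+V$. Here $S$ is a finite sum of members of $\mathcal H_{n-1}$ and has rank $n-1$. By induction on rank, $S$ contains a product $\pi$ of $n-1$ factors, each equal to $\omega$ or $\omega^*$.

Take $\alpha=n$ in Section~\ref{sec:jumps}. The finite orders $\{s: t(p)\leq s<2t(p)\}$, empty when $t(p)$ is undefined, are uniformly computable in $H_{2n-1}=\emptyset^{(2n-2)}$. Apply Lemma~\ref{lem:invert} to them $n-1$ times, following the factors of $\pi$ from right to left. We get uniformly computable orders $M_p$, each embeddable into a finite multiple of $\pi$, with $c_{n-1}(M_p)\geq t(p)$ for $p\in\operatorname{dom}t$. Put
\[
 A=U+\sum_{p\in\omega}(S+M_p)+V .
\]
Then $B\subseteq A\emb B$. Let $a_p$ be the copy of a fixed point of $S$ in the $p$-th copy of $S$.

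Let $h\colon A\emb B$. The summand $S\cdot\omega$ is a final segment of an $F^n$-class $D$ of $B$. The restriction of $h$ to $B$ preserves order and $F^n$-inequivalence. As $B$ has finitely many $F^n$-classes, $h$ maps $D$ into $D$. The points $h(a_p)$ are cofinal in $D$, since the final segments of $S\cdot\omega$ have rank $n$ and the closed intervals of $D$ do not. So for almost all $p$, the map $h$ computes a number $k(p)$ such that $h(a_p)$ and $h(a_{p+1})$ lie in the first $k(p)$ copies of $S$. Then $M_p\emb S\cdot k(p)$, and so $t(p)\leq k(p)\cdot c_{n-1}(S)$ whenever $t(p)$ is defined. By Lemma~\ref{lem:modulus}, $h$ computes $H_{2n}$.
\end{proof}

\section{Boolean algebras}\label{sec:ba}

For an order $L$ with a least element, $\Int(L)$ is the algebra of finite unions of intervals $[a,b)$ and $[a,\infty)$. It is computable when $L$ is. We prove the following theorem of~\cite{BRZ}.

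\begin{theorem}\label{thm:BA}
Let $\alpha\geq1$ be a computable ordinal, and let $1\leq m<\omega$. The degree of b.e.\ categoricity of $\Int(\omega^\alpha\cdot m)$ is $\mathbf 0^{\langle2\alpha\rangle}$, that is, $\mathbf 0^{(2\alpha-1)}$ if $\alpha<\omega$ and $\mathbf 0^{(2\alpha)}$ if $\alpha\geq\omega$.
\end{theorem}

Call an element \emph{$0$-large} if it is non-zero. For $\gamma>0$, call it \emph{$\gamma$-large} if it bounds $k$ disjoint $\beta$-large elements for all $\beta<\gamma$ and all $k$. The \emph{size} $\|a\|$ is the supremum, possibly $\infty$, of the ordinals $\omega^\beta\cdot k$ such that $a$ bounds $k$ disjoint $\beta$-large elements. It records the Cantor--Bendixson rank and degree of $a$. By induction, embeddings preserve largeness, so they do not decrease size.

We use the classical classification of superatomic algebras~\cite[Section~17]{Kop} in the following form.
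\begin{itemize}
\item For a countable ordinal $\xi>0$, the size of the unit of $\Int(\xi)$ is the greatest ordinal of the form $\omega^\beta\cdot k$ which is at most $\xi$.
\item A countable Boolean algebra whose unit has size $\omega^\beta\cdot k$ is isomorphic to $\Int(\omega^\beta\cdot k)$.
\end{itemize}

Subsection~\ref{sub:code} states the coding result, Subsection~\ref{sub:proof} derives the theorem from it, and Subsection~\ref{sub:last} proves it.

\subsection{Coding statements into well-orders}\label{sub:code}

For $0<\delta\leq\alpha$, let $\delta[n]$ be $\delta-1$ if $\delta$ is a successor, and the $n$-th term of its fundamental sequence if $\delta$ is a limit. Two facts of ordinal arithmetic will be used.
\begin{itemize}
\item A finite sum of ordinals below $\omega^\beta$ is below $\omega^\beta$. Hence an $\omega$-sum of such ordinals is at most $\omega^\beta$.
\item If $\xi_n<\omega^\delta$ for all $n$, and $\xi_n\geq\omega^{\delta[n]}$ for infinitely many $n$, then $\sum_n\xi_n=\omega^\delta$.
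\end{itemize}
We do not distinguish a well-order from its type in inequalities.

\begin{proposition}\label{prop:W}
From a finite set $\Gamma$ of statements and an ordinal $\delta\leq\alpha$, we can compute a well-order $W(\Gamma,\delta)\leq\omega^\delta$ such that:
\begin{enumerate}
\item[(a)] if all members of $\Gamma$ are true, then $W(\Gamma,\delta)\cong\omega^\delta$;
\item[(b)] if $\Gamma$ has a false member of level $\beta$, then $W(\Gamma,\delta)<\omega^\beta$.
\end{enumerate}
The least element of $W(\emptyset,\delta)$ can be computed from $\delta$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:BA}}\label{sub:proof}

\emph{Upper bound} (due to Ash~\cite{Ash87}). By the classification, any structure bi-embeddable with $\Int(\omega^\alpha\cdot m)$ is isomorphic to it. We show that $H_{2\alpha}$ computes an isomorphism between any two computable copies. Each copy splits into $m$ pieces of size $\omega^\alpha$, so we may assume that $m=1$.

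By effective transfinite induction, ``$a$ bounds $k$ disjoint $\beta$-large elements'' is uniformly $\Sigma^0_{2\beta+1}$. So $H_{2\alpha}$ decides it for all $\beta<\alpha$. For $a\neq0,1$, one of $a,\bar a$ has size $\omega^\alpha$, and the other has size $\omega^\beta\cdot k$ with $\beta<\alpha$ and $k\geq 1$. The latter bounds $k$, but not $k+1$, disjoint $\beta$-large elements, and we can find it, with $\beta$ and $k$, by search. Thus $H_{2\alpha}$ computes sizes.

Now go back and forth, maintaining finite partitions of the two units with matched cells of equal size. Matched cells have isomorphic relative algebras. So any splitting of a cell is matched by a splitting of its partner with the same sizes, and $H_{2\alpha}$ finds one.

\medskip
\emph{Lower bound.} We build computable copies $\A$ and $\C$ such that every embedding $\A\emb\C$ computes $H_{2\alpha}$.

Apply Lemma~\ref{lem:unique} to the set $\{s: t(p)=s\}$, and write $\theta_p(\langle s,y\rangle)$ for the resulting statements of level $\beta_p<\alpha$. For each $p$, at most one $\theta_p(n)$ is true. If $t(p)$ is defined, then one is true, and it has $n\geq t(p)$. Put
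\[
 N_p=W(\emptyset,\alpha[p]),\qquad
 L_p=N_p+\sum_{n\in\omega}W(\{\theta_p(n)\},\alpha[n])\cdot n .
\]
Every summand of $L_p$ is below $\omega^\alpha$, and almost all are below $\omega^{\beta_p}$. Hence $\omega^{\alpha[p]}\cong N_p\leq L_p<\omega^\alpha$. It follows that $L=\sum_pL_p$ and $N=\sum_pN_p$ are computable copies of $\omega^\alpha$. Let
\[
 \A=\Int(L\cdot m),\qquad \C=\Int(N\cdot m).
\]
Let $a_p\in\A$ be the interval $L_p$ in the first copy of $L$. Let $c_k\in\C$ be the union of the intervals $N_0,\dots,N_{k-1}$ in all $m$ copies of $N$. Both sequences are computable, and $\|c_k\|\leq\omega^{\alpha[k]}\cdot km$.

Let $h\colon\A\emb\C$. An element of $\C$ which lies below no $c_k$ contains a final segment of one of the $m$ copies of $N$. The elements $h(a_p)$ are disjoint, so this happens for at most $m$ of them. For every other $p$, use $h$ to find $k=k(p)$ with $h(a_p)\leq c_k$. If $\theta_p(n)$ is true, then
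\[
 \omega^{\alpha[n]}\cdot n\ \leq\ \|a_p\|\ \leq\ \|c_k\|\ \leq\ \omega^{\alpha[k]}\cdot km .
\]
This forces $n\leq km$, because $n>km$ would give $\alpha[n]\geq\alpha[k]$. So $t(p)\leq m\cdot k(p)$ for almost all $p\in\operatorname{dom}t$. By Lemma~\ref{lem:modulus}, $h$ computes $H_{2\alpha}$.\qed

\subsection{Proof of Proposition~\ref{prop:W}}\label{sub:last}

Call a set of statements \emph{true} if all its members are true.

\begin{lemma}\label{lem:step}
From a finite set $\Gamma$ of statements, we can compute finite sets $\Gamma_n\supseteq\Gamma$, $n\in\omega$, such that:
\begin{enumerate}
\item[(i)] if $\Gamma$ is true, then infinitely many $\Gamma_n$ are true;
\item[(ii)] if $\Gamma$ has a false member of level $\beta>0$, then there is $\gamma<\beta$ such that almost every $\Gamma_n$ has a false member of level at most $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A statement of limit level $\lambda$ is, effectively, a conjunction of a sequence of statements of lower levels. Indeed, $e\notin H_\lambda'$ says of each binary string $\tau$ that it is not an initial segment of $H_\lambda$ making $\Phi_e^\tau(e)$ halt in $|\tau|$ steps. This is decided by $H_\gamma$ for some $\gamma<\lambda$ computed from $\tau$.

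A statement $\phi$ of level $\gamma+1$ is $\Pi^0_2$ relative to $H_{2\gamma+1}$, so it says that some $\Sigma^0_{2\gamma+1}$ set $S$ equals $\omega$. Apply Lemma~\ref{lem:unique} to $\{x:(\forall x'\leq x)\,x'\in S\}$. We get statements $\theta_\phi(x,y)$ of level $\gamma$, with at most one true $y$ for each $x$. If $\phi$ is true, then every $x$ has such a $y$. If $\phi$ is false, then only finitely many $x$ do.

Let $\phi_1,\dots,\phi_k$ be the members of $\Gamma$ of successor level, \emph{listed from the highest level to the lowest}. Decode $n$ by
\[
 n=x_k,\qquad x_i=\langle x_{i-1},y_i\rangle\quad(1\leq i\leq k).
\]
Obtain $\Gamma_n$ from $\Gamma$ by adding $\theta_{\phi_i}(x_{i-1},y_i)$ for $1\leq i\leq k$, and the first $n$ conjuncts of each member of limit level.

If $\Gamma$ is true, then each choice of $x_0$ determines an $n$ with $\Gamma_n$ true. This gives (i). If a member of limit level is false, then a fixed false conjunct of it lies in almost every $\Gamma_n$. Finally, suppose that $\phi_i$ is false and has level $\gamma+1$. Only finitely many $x_i=\langle x_{i-1},y_i\rangle$ make $\theta_{\phi_i}(x_{i-1},y_i)$ true. Each of them extends to at most one $n$ which makes $\theta_{\phi_j}(x_{j-1},y_j)$ true for all $j>i$. So for almost every $n$, one of the statements $\theta_{\phi_j}(x_{j-1},y_j)$ with $j\geq i$ is false. All of these have level at most $\gamma$.
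\end{proof}

Let $W(\Gamma,0)$ be empty if $\Gamma$ has a false member of level $0$, and a single point otherwise. For $\delta>0$, let
\[
 W(\Gamma,\delta)=\sum_{n\in\omega}W(\Gamma_n,\delta[n]).
\]
Explicitly, $W(\Gamma,\delta)$ is the lexicographically ordered set of strings $(n_1,\dots,n_r)$ such that $\delta[n_1]\cdots[n_r]$ is defined and equal to $0$, and $(\cdots(\Gamma_{n_1})\cdots)_{n_r}$ has no false member of level $0$. So it is uniformly computable. The least element of $W(\emptyset,\delta)$ is a string of zeros.

We verify the remaining claims by induction on $\delta$. They are clear for $\delta=0$. Let $\delta>0$. The $n$-th summand is at most $\omega^{\delta[n]}$, so the sum is at most $\omega^\delta$. If $\Gamma$ is true, then by (i) infinitely many summands equal $\omega^{\delta[n]}$, which gives (a).

Suppose that $\Gamma$ has a false member of level $\beta$. Since $\Gamma\subseteq\Gamma_n$, every summand is below $\omega^\beta$. If $\beta=0$, all summands are empty and we are done. If $\beta>0$, then by (ii) there is $\gamma<\beta$ such that almost every summand is below $\omega^\gamma$. So a tail of the sum is at most $\omega^\gamma$, and $W(\Gamma,\delta)$ is a finite sum of ordinals below $\omega^\beta$. This gives (b).\qed

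\end{document}
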